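# A Polynomial Algorithm for the Edge Dominating Set Problem on Cocomparability Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edge dominating set problem asks for a smallest set of edges that meets every edge of a graph or, equivalently, for a smallest maximal matching. It is NP-hard, and to our knowledge its complexity has been open even on interval graphs and on permutation graphs. We solve it in polynomial time on cocomparability graphs, which contain both classes. We follow the strategy used by Mertzios and Corneil for longest paths: a solution is put into a normal form along a fixed vertex ordering, and is then assembled from polynomially many subgraphs that can be listed in advance. To carry this out, we extend a recent decomposition of precedence-constrained schedules to solutions that occupy an unknown subset of the vertices. The same decomposition gives polynomial algorithms for mixed domination on cocomparability graphs, and for triangle packing and cycle packing on interval graphs. We also show that the last two problems are NP-hard on rooted directed path graphs.

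**Keywords:** Cocomparability graphs, interval graphs, edge dominating set, minimum maximal matching, cycle packing, dynamic programming.

## 1 Introduction

An *edge dominating set* of a graph is a set of edges whose endpoints cover all edges. Every maximal matching is such a set, and a smallest maximal matching is a smallest edge dominating set [19]. The problem of finding one is NP-hard on bipartite graphs and on planar graphs of maximum degree three [19], as well as on line graphs and on perfect claw-free graphs [8].

Polynomial algorithms are known for trees [19], block graphs [9], claw-free chordal graphs and hence proper interval graphs [8], bipartite permutation graphs and complements of chordal graphs [18], and graphs of bounded clique-width [12]. We know of no such algorithm for interval graphs or for permutation graphs. The difficulty is that many matching edges may cross any point of a left-to-right sweep, so the usual dynamic programs for domination would have to remember too much.

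Two related problems share this difficulty. *Mixed domination*, in which vertices and edges may both be chosen, is polynomial on proper interval graphs [13]. *Triangle packing* asks for the largest number of vertex-disjoint triangles. It is NP-hard on chordal graphs, and polynomial on split graphs, cographs [7], and proper interval graphs [14]. On strongly chordal graphs one can decide efficiently whether triangles can cover *all* vertices [2]. As far as we know, the maximization problem has remained open on interval graphs.

For longest paths, a similar obstacle was overcome on interval graphs by Ioannidou, Mertzios, and Nikolopoulos [10], and on cocomparability graphs by Mertzios and Corneil [15]. In [15] the unknown vertex set of a longest path is rearranged into a *normal* path along a fixed vertex ordering. This path splits recursively, and each piece lies in a subgraph specified by a range of the ordering and by the non-neighbors of one vertex. Dynamic programming over these subgraphs then selects the vertices and arranges them at the same time. Related recursions are used for scheduling with deadlines [1].

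Here we apply this strategy to matchings and clique packings. Our main result is a polynomial algorithm for the edge dominating set problem on cocomparability graphs (Theorem 2). We also solve mixed domination on these graphs (Theorem 3), and clique and cycle packing on interval graphs (Theorem 4). The exponents are large, and we have not tried to optimize them.

The normal form of [15] relies on a Lexicographic Depth First Search (LDFS) and on the maximality of the selected set. We need a normal form for an *arbitrary* selected set $S$, and we obtain it with tools from scheduling. Building on [3, 16], a manuscript of OpenAI [17] solves three-machine scheduling of unit jobs with precedence constraints, and Jansen [11] treats every fixed number of machines. From [17] we take four ideas: separators in lexicographically least schedules, descriptions by bounded formulas, an exchange condition at the boundary of a subproblem, and reversal of direction.

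In [11, 17] all jobs are scheduled, which is the case $S=V$. If their decomposition is applied to a proper subset $S$, its formulas are only guaranteed to be correct on $S$. What is new here is a decomposition that partitions the vertices outside $S$ exactly as well, using one family of sets for all $S$. This lets an algorithm choose $S$ and impose conditions on its complement. All the structural statements that we need are proved below.

**Organization of the paper.** Section 2 introduces ordered factors and the family of subproblems. Section 3 proves the decomposition theorem. Section 4 contains the algorithm for edge domination and its extension to mixed domination. Section 5 treats packing, and Section 6 lists open questions.

## 2 Preliminaries and notation

Graphs are finite, simple, and undirected; see [6] for standard terminology. A graph $G=(V,E)$ is a *cocomparability graph* if there is a strict partial order $\prec$ on $V$ such that two distinct vertices are adjacent exactly when they are incomparable. Such an order can be computed in polynomial time [6]. Cliques of $G$ are antichains of $\prec$, and independent sets are chains.

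We fix $\prec$ and any linear extension $\sigma=(u_1,\dots,u_n)$ of it. For $0\le k\le n$, let $V_{\le k}=\{u_1,\dots,u_k\}$ and $V_{>k}=V\setminus V_{\le k}$. For $X\subseteq V$, let $\rho(X)=\sum_{u_i\in X} i$ and

$$\mathrm{up}(X)=\{v: x\prec v \text{ for some } x\in X\},\qquad \mathrm{dn}(X)=\{v: v\prec x \text{ for some } x\in X\}.$$

We also write $\mathrm{up}[X]=X\cup\mathrm{up}(X)$ and $\mathrm{dn}[X]=X\cup\mathrm{dn}(X)$. A set $X$ is *upper* if $\mathrm{up}(X)\subseteq X$, and *lower* if $\mathrm{dn}(X)\subseteq X$.

**Observation 1.** Unions and intersections of upper sets are upper, and an upper set minus a lower set is upper. The same holds with the two words exchanged. For a clique $Z$, the sets $\mathrm{dn}(Z)$, $Z$, and $\mathrm{up}(Z)$ are pairwise disjoint.

### 2.1 Ordered factors

Throughout, $m\ge 2$ is a fixed integer, and an *$m$-clique* is a clique with $m$ vertices.

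**Definition 1.** A partition $(W_1,\dots,W_t)$ of a vertex set, with empty parts allowed, is *ordered* if there are no $x\in W_i$ and $y\in W_j$ with $i<j$ and $y\prec x$. An *ordered factor* is an ordered partition into $m$-cliques. The empty set has the empty ordered factor.

If consecutive parts of an ordered partition are replaced by an ordered partition of their union, the result is again ordered.

**Lemma 1 ([4]).** *Let $m=2$. If $G[S]$ has a perfect matching, then $S$ has an ordered factor.*

*Proof.* Let $S\neq\emptyset$. By induction, it suffices to find a perfect matching in which two $\prec$-minimal vertices of $S$ are matched together. Write $v'$ for the partner of $v$, and choose a minimal vertex $a$ with $a'$ leftmost in $\sigma$. If $a'$ is minimal, we are done.

Otherwise $b\prec a'$ for a minimal vertex $b\ne a$. The choice of $a$ excludes $b'\prec a'$, and $a'\prec b'$ would give $b\prec b'$. Hence $a'b'\in E$, and we may replace $aa'$ and $bb'$ by $ab$ and $a'b'$. ∎

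### 2.2 The family of subproblems

**Definition 2.** The *basic sets* are $V_{\le k}$ and $V_{>k}$ for $0\le k\le n$, together with $X$, $\mathrm{up}(X)$, $\mathrm{up}[X]$, $\mathrm{dn}(X)$, and $\mathrm{dn}[X]$ for all cliques $X$ with $0\le|X|\le m$. A set has *length* at most $\ell$ if it can be written using $\cup$, $\cap$, $\setminus$, and at most $\ell$ occurrences of basic sets. We denote by $\mathcal F$ the family of sets of length at most $20$.

There are $O(n^m)$ basic sets. Thus $|\mathcal F|=O(n^{20m})$, and $\mathcal F$ can be listed in polynomial time. Reversing both $\prec$ and $\sigma$ leaves the basic sets, and hence all lengths, unchanged.

## 3 Normal factors in cocomparability graphs

In this section $S\subseteq V$ is an arbitrary set that has an ordered factor. Our goal is a tree of the following kind with root $V$.

**Definition 3.** An *$S$-tree* is a rooted binary tree whose nodes are nonempty members of $\mathcal F$, such that

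- the left and right child of each inner node $W$ form an ordered partition of $W$, and
- each leaf is an $m$-clique contained in $S$ or a single vertex outside $S$.

A set is *decomposable* if it is empty or is the root of an $S$-tree.

**Observation 2.** (i) A set $W$ of length at most $19$ with $W\cap S=\emptyset$ is decomposable.

(ii) Let $(W_1,Z,W_2)$ be an ordered partition of $W$, where $Z\subseteq S$ is an $m$-clique and $W_1,W_2$ are decomposable. If $W$ and $Z\cup W_2$ belong to $\mathcal F$, then $W$ is decomposable.

For (i), split off the leftmost vertex repeatedly; every remainder has the form $W\cap V_{>k}$. For (ii), split off $W_1$ and then $Z$, omitting empty sets.

**Definition 4.** Let $H$ be an upper set, and let $(Z_0,\dots,Z_t)$ be an ordered partition of some vertex set into cliques.

- The partition is *$H$-normal* if no exchange of a vertex $x\in Z_i\cap H$ with a vertex $y\in Z_j\setminus H$, where $i<j$, gives another ordered partition into cliques.
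- The clique $Z_z$ *separates* $H$ if
  - (a) $Z_i\cap H\subseteq \mathrm{dn}(Z_z)$ for all $i<z$, and
  - (b) $Z_j\setminus H\subseteq\mathrm{up}(Z_z)$ for all $j>z$.

Every set with an ordered factor has an $H$-normal one: maximize the sum, over its vertices in $H$, of the indices of their cliques. The next lemma is the separator argument of [17], in the form that we need.

**Lemma 2.** *In an $H$-normal partition $(Z_0,\dots,Z_t)$, some clique separates $H$.*

*Proof.* The index $0$ satisfies (a). Let $z$ be the largest index that does, and suppose that (b) fails. Choose $j>z$ smallest such that $Z_j$ contains a vertex $y\notin H\cup\mathrm{up}(Z_z)$. All predecessors of $y$ lie outside $H\cup\mathrm{up}[Z_z]$. Hence none of them lies in $Z_z\cup\dots\cup Z_j$.

The index $j$ violates (a). Choose $i<j$ largest such that $Z_i$ contains a vertex $x\in H\setminus\mathrm{dn}(Z_j)$. All successors of $x$ lie in $H\setminus \mathrm{dn}[Z_j]$. Hence none of them lies in $Z_i\cup\dots\cup Z_j$. It follows that $i\ge z$, since otherwise (a) would give $x$ a successor in $Z_z$.

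Since the partition is ordered, $x$ has no predecessor and $y$ has no successor in $Z_i\cup\dots\cup Z_j$. Thus each of $x,y$ is incomparable with every other vertex of this union. They can therefore be exchanged, a contradiction. ∎

A separating clique tells us how to divide the vertices of $S$. The following lemma extends this division to the vertices outside $S$.

**Lemma 3.** *Let $L$ be upper, let $R$ be lower, and let $Z$ be a clique in $W=L\cap R$. Let $H$ be upper and $K$ be lower, with $H\cap K=\emptyset$ and $W\subseteq H\cup K$. Put*

$$L'=\mathrm{up}(Z)\cup(H\setminus\mathrm{dn}[Z]),\qquad R'=\mathrm{dn}(Z)\cup(K\setminus\mathrm{up}[Z]),$$

*and suppose that $L'\subseteq L$ and $R'\subseteq R$. Then:*

1. *$L'$ is upper, $R'$ is lower, and $(L\cap R',\,Z,\,L'\cap R)$ is an ordered partition of $W$.*
2. *If $Z$ separates $H$ in an ordered factor of $W\cap S$, then the cliques before $Z$ partition $L\cap R'\cap S$, and those after $Z$ partition $L'\cap R\cap S$.*

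*Proof.* By Observation 1, $L'$ is upper, $R'$ is lower, and $R'$, $Z$, $L'$ are pairwise disjoint. A vertex of $W$ outside $\mathrm{up}[Z]\cup\mathrm{dn}[Z]$ lies in $H$ or in $K$, and hence in $L'$ or in $R'$. So the three parts cover $W$. They are contained in $W$ because $L'\subseteq L$ and $R'\subseteq R$. The partition is ordered because $R'$ is lower and $L'$ is upper.

A vertex in a clique before $Z$ is not in $\mathrm{up}[Z]$. It lies in $\mathrm{dn}(Z)$ if it is in $H$, and in $K$ otherwise. In both cases it lies in $R'$. Symmetrically, a vertex in a clique after $Z$ lies in $L'$. ∎

Repeated use of Lemma 3 could produce sets of unbounded length. We therefore define a restricted class of subproblems and show that the recursion can be kept inside it.

**Definition 5.** Let $B$ be an upper set of length at most $8$, and let $R$ be a lower set of length at most $5$. Let $0\le k\le n$, and let $A$ be either empty or an $m$-clique contained in $S\cap B$. Put

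$$L=\mathrm{up}(A)\cup\big((B\cap V_{>k})\setminus\mathrm{dn}[A]\big),\qquad W=L\cap R. \tag{1}$$

The tuple $(A,k,B,R)$ is a *forward slice* with vertex set $W$ if

- **(S1)** $W\cap S$ has an ordered factor, and
- **(S2)** when $A\neq\emptyset$, no ordered factor of $A\cup(W\cap S)$ begins with a clique $A'$ such that $\rho(A')<\rho(A)$.

A *backward slice* is a forward slice for the reversals of $\prec$ and $\sigma$.

The set $L$ in (1) is upper, is contained in $B$, is disjoint from $\mathrm{dn}[A]$, and has length at most $11$. Hence $W$ has length at most $16$.

**Lemma 4.** *The vertex set of every forward or backward slice is decomposable.*

*Proof.* We use induction on $|W|$, for both kinds of slice together. Reversal turns $S$-trees into their mirror images, so it suffices to consider a forward slice $(A,k,B,R)$. By Observation 2(i) we may assume that $W\cap S\ne\emptyset$.

*Step 1: cutting along $\sigma$.* We either finish the proof or reduce it to the decomposability of a set $W_1=L\cap R_1$ with the following properties:

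- **(P1)** $R_1\subseteq R$ is a lower set of length at most $8$.
- **(P2)** $W_1\subseteq\mathrm{up}(A)\cup K_0$ for some lower set $K_0\subseteq R_1$ of length at most $2$.
- **(P3)** Both $W_1\cap S$ and $(W\setminus W_1)\cap S$ have ordered factors.

If $W\subseteq\mathrm{up}(A)$, take $R_1=R$ and $K_0=\emptyset$, and go to Step 2. Otherwise let $u_h$ be the leftmost vertex of $W\setminus\mathrm{up}(A)$ in $\sigma$. By (1), we have $h>k$.

Choose an ordered factor $(Z_1,\dots,Z_t)$ of $W\cap S$ for which $(\rho(Z_1),\dots,\rho(Z_t))$ is lexicographically least, and put $Z_0=A$. The partition $(Z_0,\dots,Z_t)$ is ordered, since $W\cap\mathrm{dn}[A]=\emptyset$. It is also $V_{>h}$-normal. Indeed, an exchange between $Z_i$ and a later clique would decrease $\rho(Z_i)$ and leave the earlier cliques unchanged. This contradicts (S2) if $i=0$, and the choice of the factor if $i\geq1$. By Lemma 2, some clique $Z=Z_z$ separates $V_{>h}$.

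*Case 1: $z=0$.* Condition (b) implies that $u_h\notin S$. Moreover, $u_h$ has no predecessor in $W$: such a vertex would lie in $\mathrm{up}(A)$ by the choice of $h$, and then so would $u_h$. Thus $(\{u_h\},W\setminus\{u_h\})$ is an ordered partition. Its second part is the vertex set of $(A,h,B,R)$. This tuple is a slice, because the intersection with $S$ has not changed. By induction $W\setminus\{u_h\}$ is decomposable, and hence so is $W$.

*Case 2: $z\ge1$.* We apply Lemma 3 with

$$H=B\cap V_{>h},\qquad K=R\cap V_{\le h}.$$

These sets are disjoint and cover $W$. Since $W\subseteq B$, the clique $Z$ separates $H$ in $(Z_1,\dots,Z_t)$. From $Z\subseteq L\cap R$ we get $R'\subseteq R$ and $\mathrm{up}(Z)\subseteq L$.

To prove $L'\subseteq L$, suppose that some $v\in H\setminus\mathrm{dn}[Z]$ lies outside $L$. By (1), we have $v\preceq a$ for some $a\in A$. Then $a\in V_{>h}$, and condition (a) for $Z_0=A$ gives $a\in\mathrm{dn}(Z)$. Hence $v\in\mathrm{dn}(Z)$, a contradiction.

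Lemma 3 now gives the ordered partition $(L\cap R',Z,L'\cap R)$ of $W$. Its last part is the vertex set of $(Z,h,B,R)$, where $Z\subseteq S\cap B$. This tuple satisfies (S1) by Lemma 3. It also satisfies (S2), since a violating factor, preceded by $Z_1,\dots,Z_{z-1}$, would be a lexicographically smaller factor of $W\cap S$. So $L'\cap R$ is decomposable by induction. As $Z\cup(L'\cap R)$ has length at most $17$, Observation 2(ii) leaves us only with $W_1=L\cap R'$.

Put $R_1=R'$. Its length is at most $5+3$, so (P1) holds, and (P3) follows from Lemma 3. Every vertex of $W_1\setminus\mathrm{up}(A)$ other than $u_h$ lies in $R'\cap V_{>h}\subseteq\mathrm{dn}(Z)$. Thus (P2) holds with $K_0=\mathrm{dn}(Z)\cup\mathrm{dn}[\{u_h\}]$ if $u_h\in R'$, and with $K_0=\mathrm{dn}(Z)$ otherwise.

*Step 2: cutting along $\mathrm{up}(A)$.* The set $W_1$ has length at most $11+8=19$. By Observation 2(i) we may assume that $W_1\cap S\ne\emptyset$. Now put

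$$H=\mathrm{up}(A),\qquad K=K_0\setminus\mathrm{up}(A).$$

These sets are disjoint, and they cover $W_1$ by (P2). Take an $H$-normal ordered factor of $W_1\cap S$. By Lemma 2, one of its cliques $Y$ separates $H$. Let

$$L''=\mathrm{up}(Y)\cup(H\setminus\mathrm{dn}[Y]),\qquad R''=\mathrm{dn}(Y)\cup(K\setminus\mathrm{up}[Y]).$$

Neither expression involves $B$ or $R$, and their lengths are at most $3$ and $5$, respectively. Since $Y\cup H\subseteq L$ and $Y\cup K\subseteq R_1$, we have $L''\subseteq L$ and $R''\subseteq R_1$. Lemma 3 gives the ordered partition

$$(L\cap R'',\;Y,\;L''\cap R_1)$$

of $W_1$, and shows that the vertices of $S$ in each outer part have an ordered factor.

The last part is therefore the vertex set of the backward slice $(\emptyset,0,R_1,L'')$.

The first part is the vertex set of $(A,k,B,R'')$, for which it remains to verify (S2). Take any ordered factor of $A\cup(L\cap R''\cap S)$. Append $Y$, then the cliques after $Y$, and then an ordered factor of $(W\setminus W_1)\cap S$, which exists by (P3). The result is an ordered factor of $A\cup(W\cap S)$, because $R''$ and $R_1$ are lower and $W\cap\mathrm{dn}[A]=\emptyset$. So (S2) is inherited from the original slice.

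Both outer parts are smaller than $W$, and hence are decomposable by induction. Since $Y\cup(L''\cap R_1)$ has length at most $12$, Observation 2(ii) shows that $W_1$ is decomposable. ∎

The structural theorem follows at once.

**Theorem 1.** *For every set $S\subseteq V$ that has an ordered factor, there is an $S$-tree with root $V$.*

*Proof.* The tuple $(\emptyset,0,V,V)$ is a forward slice with vertex set $V$. Apply Lemma 4. ∎

## 4 The edge dominating set problem on cocomparability graphs

In this section $m=2$. A matching $M$ is maximal exactly when $V\setminus V(M)$ is independent. We therefore look for a largest independent set whose deletion leaves a graph with a perfect matching.

**Notation 1.** For a nonempty independent set $I$, let $\mathrm{ends}(I)$ be the pair formed by its least and its greatest vertex under $\prec$. Let $\mathrm{ends}(\emptyset)=\bot$. A *solution on* $W$ is a pair $(I,M)$, where $I\subseteq W$ is independent and $M$ is a perfect matching of $G[W\setminus I]$.

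**Lemma 5.** *Let $(W_1,W_2)$ be an ordered partition of $W$, and let $I\subseteq W$ be independent. For $i=1,2$, let $I_i\subseteq W_i$ be an independent set with $\mathrm{ends}(I_i)=\mathrm{ends}(I\cap W_i)$. Then $I_1\cup I_2$ is independent, and $\mathrm{ends}(I_1\cup I_2)=\mathrm{ends}(I)$.*

*Proof.* This is clear if $I_1$ or $I_2$ is empty. Otherwise the greatest vertex $x$ of $I_1$ and the least vertex $y$ of $I_2$ both belong to $I$, so they are comparable. As the partition is ordered, $x\prec y$. Both claims follow by transitivity. ∎

### 4.1 The algorithm

For each $W\in\mathcal F$ and each value of $\mathrm{ends}$, the algorithm stores at most one solution on $W$. To *offer* a solution $(I,M)$ on $W$ means to store it at the index $(W,\mathrm{ends}(I))$, unless the solution already there has an independent set at least as large.

**Algorithm 1: A minimum maximal matching of a cocomparability graph**

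*Input:* A cocomparability graph $G=(V,E)$.
*Output:* A minimum maximal matching of $G$.

1. Compute $\prec$, $\sigma$, and $\mathcal F$.
2. For every nonempty $W\in\mathcal F$, in order of increasing size:
   - If $|W|=1$, offer $(W,\emptyset)$.
   - If $W$ is an edge, offer $(\emptyset,\{W\})$.
   - For every ordered partition $(W_1,W_2)$ of $W$ into nonempty members of $\mathcal F$, consider all stored solutions $(I_1,M_1)$ on $W_1$ and $(I_2,M_2)$ on $W_2$. If $I_1\cup I_2$ is independent, offer $(I_1\cup I_2,\,M_1\cup M_2)$.
3. Among the stored solutions $(I,M)$ on $V$, choose one with $|I|$ largest, and return $M$.

**Theorem 2.** *Algorithm 1 computes in polynomial time a minimum maximal matching, and thus a minimum edge dominating set, of a cocomparability graph.*

*Proof.* Every stored pair is a solution, so the output is a maximal matching.

Let $M^*$ be a minimum maximal matching, and put $S=V(M^*)$ and $I^*=V\setminus S$. By Lemma 1 and Theorem 1, there is an $S$-tree with root $V$. We claim that, for each of its nodes $W$, the algorithm stores at $(W,\mathrm{ends}(I^*\cap W))$ a solution $(I,M)$ with $|I|\ge|I^*\cap W|$.

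For a leaf, this follows from the first two items of line 2. For a node with children $W_1$ and $W_2$, take the two solutions given by induction. By Lemma 5, their union is a solution on $W$ with the required ends. The algorithm offers it, which proves the claim.

At the root we obtain $|I|\ge|I^*|$. Hence the returned matching has at most $(n-|I^*|)/2=|M^*|$ edges.

There are at most $|\mathcal F|^2$ pairs $(W_1,W_2)$. Each gives $O(n^4)$ pairs of stored solutions, and each of these is handled in polynomial time. Since $|\mathcal F|$ is polynomial in $n$, so is the running time. ∎

**Remark 1.** The proof is unchanged if $|I|$ is replaced by a sum of vertex weights. Thus one can also minimize the total weight of the vertices covered by a maximal matching.

### 4.2 Mixed domination

A *mixed dominating set* consists of sets $D\subseteq V$ and $M\subseteq E$ such that every other vertex or edge is adjacent or incident to a member of $D\cup M$. Equivalently, the set $I=V\setminus(D\cup V(M))$ is independent, and every vertex of $I$ has a neighbor in $D$.

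**Theorem 3.** *A minimum mixed dominating set of a cocomparability graph can be computed in polynomial time.*

*Proof.* We may assume that $M$ is a matching that avoids $D$. Indeed, keep a maximal matching $M'$ among the edges of $M$ that avoid $D$. Every other edge of $M$ has at most one endpoint outside $D\cup V(M')$. Delete each such edge and add that endpoint, if it exists, to $D$.

Use a table indexed by $(W,e,X,Y)$, where $W\in\mathcal F$, $X\subseteq W$, $Y\subseteq V\setminus W$, and $|X|,|Y|\le2$. A valid entry is a partition of $W$ into $D$, $I$, and the vertices of a matching $M$, such that

- $I$ is independent and $\mathrm{ends}(I)=e$,
- $X\subseteq D$, and
- every vertex of $I$ has a neighbor in $D\cup Y$.

Its cost is $|D|+|M|$. For $|W|\le 2$, find the cheapest entries by enumeration. For larger $W$, form unions of stored entries as in Algorithm 1. Offer each union at every index for which it is valid, and keep the cheapest entry. This takes polynomial time, and every entry for $W=V$ is a mixed dominating set.

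Fix an optimal $(D^*,I^*,M^*)$ and a $V(M^*)$-tree with root $V$. For $C\subseteq V$, let $\alpha(C)$ be the vertex of $D^*\cap C$ with the fewest successors in $I^*$, and let $\beta(C)$ be the one with the fewest predecessors in $I^*$. Break ties by $\sigma$. For a node $W$, let $W^-$ and $W^+$ be the unions of the leaves to its left and to its right. Omitting undefined terms, put

$$X(W)=\{\alpha(W),\beta(W)\},\qquad Y(W)=\{\alpha(W^-),\beta(W^+)\}.$$

The restriction of the optimum to $W$ is valid at $(W,\mathrm{ends}(I^*\cap W),X(W),Y(W))$. To see this, let $v\in I^*\cap W$ have a neighbor $d\in D^*\cap W^-$. The successors in $I^*$ of any vertex form a final segment of that chain. Hence $d\not\prec v$ implies $\alpha(W^-)\not\prec v$. Also $v\not\prec\alpha(W^-)$, because $(W^-,W,W^+)$ is ordered. So $v$ is adjacent to $\alpha(W^-)$. A neighbor in $D^*\cap W^+$ is treated symmetrically.

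If $W$ has children $W_1$ and $W_2$, then

$$X(W)\subseteq X(W_1)\cup X(W_2),\quad Y(W_1)\subseteq Y(W)\cup X(W_2),\quad Y(W_2)\subseteq Y(W)\cup X(W_1).$$

By these inclusions and Lemma 5, the union of any valid entries at the indices of $W_1$ and $W_2$ is valid at the index of $W$. By induction, the entry stored for each node costs no more than the restricted optimum. The root gives the theorem. ∎

## 5 Packing cliques and cycles

On interval graphs every clique packing can be ordered, so Theorem 1 applies to cliques of any fixed size.

**Theorem 4.** *For every fixed $m\geq 2$, a maximum collection of vertex-disjoint $m$-cliques in an interval graph can be computed in polynomial time. The same holds for a maximum collection of vertex-disjoint cycles.*

*Proof.* Take an interval representation, and let $u\prec v$ if the interval of $u$ lies entirely to the left of that of $v$. The intervals of each clique have a common point. Sorting the cliques of an optimal packing by such points gives an ordered factor of their union $S$.

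For each nonempty $W\in\mathcal F$, in order of increasing size, store the largest of the following packings: the empty packing; the packing $\{W\}$, if $W$ is an $m$-clique; and the union of the packings stored for $W_1$ and $W_2$, for each ordered partition of $W$ into two nonempty members of $\mathcal F$. By induction along an $S$-tree, the packing stored for a node $W$ has at least $|W\cap S|/m$ cliques. So the packing stored for $V$ is optimal.

Interval graphs are chordal, so the vertex set of every cycle contains a triangle. Cycle packing is therefore the case $m=3$. ∎

A *rooted directed path graph* is the intersection graph of paths in a rooted tree, each joining a node to itself or to one of its ancestors. This class contains the interval graphs and is contained in the strongly chordal graphs.

**Theorem 5.** *Triangle packing and cycle packing are NP-hard on rooted directed path graphs.*

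*Proof.* By chordality it suffices to treat triangles. We reduce from 3-Partition [5]: given positive integers $a_1,\dots,a_{3k}$ with sum $kb$, can they be split into triples of sum $b$? Let $\mathcal T$ be the family of all index triples of sum $b$, and let $d_i$ be the number of them that contain $i$. We may assume that $d_i\ge1$ for all $i$.

The tree has a trunk running from a node $o$ up to the root. Above $o$, the trunk has $d_i-1$ nodes of *value* $a_i$ for each $i$, in nondecreasing order of value. For each $T\in\mathcal T$, the node $o$ has a child $c_T$, which in turn has a leaf child $\ell_{T,i}$ for each $i\in T$. We take the following paths, with weights that serve only for the analysis:

- two one-node paths at each trunk node above $o$, each of weight $1/6$;
- the one-node path at each $\ell_{T,i}$, of weight $0$;
- a *short* path from each $\ell_{T,i}$ to $c_T$, of weight $1/3$;
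- a *long* path of value $a_i$ from each $\ell_{T,i}$, passing through $o$ and all trunk nodes of value at most $a_i$, of weight $2/3$.

The total weight is $4|\mathcal T|-k$. Three pairwise intersecting paths in a tree share a node. Inspecting the nodes shows that every triangle has weight at least $1$. Equality holds exactly for the three paths at a leaf, for the three short paths at some $c_T$, and for a long path together with the two one-node paths at a trunk node. Hence a packing has $4|\mathcal T|-k$ triangles exactly when it uses only these three types and covers every path of positive weight.

Given a solution of 3-Partition, use the leaf triangles for its $k$ triples and the triangles of short paths for all other triples. Assign each remaining long path to its own trunk node of equal value. This gives such a packing.

Conversely, consider such a packing. Each triple $T$ either uses all three of its leaf triangles or sends all three of its long paths to the trunk. The trunk receives $3|\mathcal T|-3k$ long paths, so exactly $k$ triples are of the first kind. Their long paths have total value $kb$. Thus the long paths sent to the trunk have total value $\sum_i(d_i-1)a_i$, which is the total value of the trunk nodes.

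Each of these paths has at least the value of the node that receives it, so equality holds for each of them. The values of the $3k$ other long paths therefore form the multiset $\{a_1,\dots,a_{3k}\}$. The $k$ triples of the first kind split this multiset as required. ∎

## 6 Conclusion and further research

We have shown that one polynomial family of vertex sets suffices to decompose a cocomparability graph around any set that has an ordered factor. This places edge domination and mixed domination on cocomparability graphs, and cycle packing on interval graphs, in polynomial time. Several questions remain.

- Our proof works for every linear extension $\sigma$. Does an LDFS ordering, as in [15], allow a much smaller family when $m=2$?
- Is the edge dominating set problem polynomial on asteroidal triple-free graphs, or on chordal graphs?
- What is the complexity of triangle packing on permutation graphs? Theorem 1 handles only those packings whose vertex set has an ordered factor.
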